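# Bounding the Higgs width at the LHC: a sum-rule limit from $H\to WW$ and $W^\pm W^\pm$ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Higgs width without equating on- and off-shell couplings and without imposing $\kappa_W\le1$. Consider a renormalizable scalar sector with $\rho=1$, one doublet and arbitrary further multiplets. We show that the product of the Higgs couplings to fermions and to $W$ bosons is bounded, sharply, by a function of the total $WW$ coupling of the doubly charged scalars. Unitarity and same-sign $WW$ searches limit that coupling, under stated conditions on the doubly charged spectrum. The measured $gg\to H\to WW$ rate then gives $\Gamma_H<6.4$ MeV at 95% confidence with custodial symmetry and $\Gamma_H<8.2$ MeV without it. The best off-shell limit in the $WW$ channel is 9.9 MeV. If new particles may enter the gluon loop, our limits become 7.7 and 9.8 MeV. All of them hold in the presence of the light neutral scalars that can invalidate the off-shell method.

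## I. Introduction

The Standard Model (SM) predicts a width $\Gamma_H^{\rm SM}=4.1$ MeV [1] for the 125 GeV Higgs boson, far below the resolution of the LHC detectors. In terms of couplings $\kappa$ normalized to the SM, an on-shell signal strength is

$$\mu=\kappa_{\rm prod}^2\,\kappa_{\rm dec}^2\;\frac{\Gamma_H^{\rm SM}}{\Gamma_H}. \tag{1}$$

Undetected decays can therefore be concealed by raising all couplings together. To bound the width one needs an absolute bound on some product of couplings.

Off-shell production provides one [2]. Campbell, Ellis and Williams [3] applied this idea to $H\to WW$ and projected limits of $(25\text{–}50)\,\Gamma_H^{\rm SM}$. The 95% confidence limits in that channel are now 13.1 MeV from ATLAS [4] and 9.9 MeV from CMS [5]. In the $ZZ$ channel CMS reaches 7.3 MeV [6], the lowest off-shell limit known to us. Both experiments have recently combined the two channels [7].

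These analyses assume that the couplings at the peak also govern the high-mass tail. Coloured scalars [8] or a second light neutral scalar [9] can break this link. Stylianou and Weiglein [10] find that the limit weakens by up to a factor of about two in the extensions they study. The best limit from on-shell data alone is 92 MeV [11].

Other strategies give smaller numbers at a price. One may impose $\kappa_V\le1$ [12], which excludes the common enhancement by hypothesis. One may also take $\kappa_V$ from electroweak precision data, which fixes the width to about 10% [13]. However, the multiplets needed for $\kappa_V>1$ themselves contribute to those observables.

Our starting point is that $\kappa_W>1$ requires doubly charged scalars [14], which can be sought in $W^\pm W^\pm$ scattering [9, 15]. The closest earlier work is that of Logan and Rentala [16]. They combined such a search with unitarity to bound $\kappa_V$ in the Georgi–Machacek (GM) model [17] and its three custodially symmetric generalizations. A common enhancement of fermion and vector couplings was studied numerically in the GM model in Ref. [18], and related sign constraints at dimension six appear in Ref. [19].

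We add two things. The first is that the doubly charged couplings bound the non-doublet share of the $W$ mass, whatever the representations and with or without custodial symmetry. The second is the resulting sharp bound on $\kappa_f\kappa_W$, the product that enters the best measured rates. It reduces the allowed excess over the SM by a factor of about 2.5 relative to the bound on $\kappa_W^2$.

Section II derives these results. Section III applies them to LHC data, and Section IV states our conclusions and their limitations.

## II. Results

We work at tree level and make three assumptions.

1. The theory is renormalizable, with electroweak gauge group $SU(2)\times U(1)$. Its vacuum is stable, conserves electric charge and has $\rho=1$.
2. There is one scalar doublet, and the SM fermions do not mix with new ones.
3. The high-energy $s$-wave amplitudes of the scalars obey $|a_0|\le1/2$.

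The other multiplets and the potential are arbitrary, as are any exotic decays of $H$. We call the theory *custodial* if the potential is invariant under $SU(2)_L\times SU(2)_R$, with the vacuum and $H$ singlets of the diagonal subgroup.

Write the $W^\pm W^\pm$ vertex of the $r$-th doubly charged scalar, of mass $M_r$, as $i(2m_W^2/v)\,g_r\,g^{\mu\nu}$. Define

$$D=\sum_r|g_r|^2 . \tag{2}$$

Our main result is that, for $D<2$,

$$|\kappa_f\kappa_W|\;\le\;K(D)\equiv\frac12\left[1+\sqrt{\frac{1+\eta D}{1-D/2}}\,\right], \tag{3}$$

where $\eta=1$ in general and $\eta=5/6$ in a custodial theory.

To derive it, collect all scalars in a real, canonically normalized vector $\phi$. The generators $T^a$ are then imaginary antisymmetric matrices. With $T^\pm=T^1\pm iT^2$, the kinetic term contains

$$\frac{g^2}{4}\Big[W^+\!\cdot W^-\,\phi^T\mathcal W\phi+\big(W^+\!\cdot W^+\,\phi^T(T^+)^2\phi+{\rm h.c.}\big)\Big], \tag{4}$$

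where $\mathcal W=\{T^+,T^-\}=2[\mathbf T^2-(T^3)^2]$.

Let $\langle\phi\rangle=vx$ with $v=246.2$ GeV. Let $u$ be the unit eigenvector of the mass matrix that describes $H$, and let $n_r$ be orthonormal complex eigenvectors of charge two. Expanding Eq. (4) about the vacuum gives

$$\kappa_W=u\cdot\mathcal Wx,\qquad g_r=2\,n_r^\dagger(T^+)^2x,\qquad D=4\,|(T^+)^2x|^2 . \tag{5}$$

Decompose $x$ into orthogonal pieces of length $x_k$, each with definite isospin $T$ and definite $|m|$, where $m$ is the eigenvalue of $T^3$. Set $w_k=2[T(T+1)-m^2]$ and $z_k=4m^2$. The $W$ mass and $\rho=1$ require

$$\sum_k w_kx_k^2=\sum_k z_kx_k^2=1 . \tag{6}$$

The ladder relations give

$$4\,\big|(T^+)^2|T,m\rangle\big|^2=(w-2m)(w-6m-4).$$

Since $x$ is real, it has equal weight at $m$ and $-m$, so the terms odd in $m$ cancel. Hence

$$D=\sum_k\big(w_k^2-4w_k+3z_k\big)\,x_k^2 . \tag{7}$$

Together with Eq. (6) this yields the known sum rule [14],

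$$|\mathcal Wx|^2=1+D , \tag{8}$$

and so $\kappa_W^2\le1+D$.

Equation (7) contains more information than this. Every component other than a doublet satisfies

$$w^2-4w+z\ge0 . \tag{9}$$

The inequality is immediate when $w\ge4$. Because $w\ge2T$, that covers all $T\ge2$. The remaining cases are listed in Table I.

| $T$ | $\lvert m\rvert$ | $w$ | $z$ | $w^2-4w+z$ |
|---|---|---|---|---|
| 0 | 0 | 0 | 0 | 0 |
| 1 | 0 | 4 | 0 | 0 |
| 1 | 1 | 2 | 4 | 0 |
| 3/2 | 1/2 | 7 | 1 | 22 |
| 3/2 | 3/2 | 3 | 9 | 6 |

*Table I. The non-doublet components with $T<2$.*

Let $P$ project onto the doublet and put $c=|Px|$, so that $c^2$ is the doublet's share of $m_W^2$. The doublet has $w=z=1$ and drops out of Eq. (7). Denote the sum over the other components by a prime. Equations (9) and (6) then give $D\ge2\sum_k'z_kx_k^2=2(1-c^2)$, that is,

$$c^2\ge1-\frac D2 . \tag{10}$$

Equality holds if the remaining vacuum expectation values reside in triplets and singlets.

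The fermions couple only to the doublet, with Yukawa couplings larger than in the SM by $1/c$. Thus $|\kappa_f|=|Pu|/c$, where scalar and pseudoscalar parts are added in quadrature. If $Pu=0$ there is nothing to prove. Otherwise define

$$a=\mathcal Wx,\qquad b=\frac{Pu}{c\,|Pu|}.$$

Then $u\cdot a=\kappa_W$, $u\cdot b=|\kappa_f|$ and $|b|=1/c$. Since $\mathcal W=1$ on the doublet, we also have $|a\cdot b|=|Px\cdot b|\le1$.

The symmetric matrix $\frac12(ab^T+ba^T)$ has eigenvalues $\frac12(a\cdot b\pm|a||b|)$ and zero. Its expectation value in the unit vector $u$ therefore obeys

$$|\kappa_f\kappa_W|\le\frac12\left(1+\frac{|a|}{c}\right). \tag{11}$$

Inserting Eqs. (8) and (10) proves Eq. (3) with $\eta=1$.

In a custodial theory $u$ and $x$ are both singlets, so $u\cdot T^aT^bx=\frac13\delta^{ab}\,u\cdot\mathbf T^2x$. We may then take $a=Cx$ with $C=\frac43\mathbf T^2$, which also equals 1 on the doublet.

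Custodial singlets occur only in $(j,j)$ multiplets, and have equal weight at each $m=-j,\dots,j$. With $J=j(j+1)$, the averages over $m$ are $\overline{m^2}=J/3$ and $\overline{m^4}=J(3J-1)/15$. It follows that

$$\overline w=\overline z=C,\qquad\overline{w^2}=\tfrac15(6C^2-C).$$

Equations (6) and (7) become $x\cdot Cx=1$ and $D=\frac65(|Cx|^2-1)$. So $|a|^2=1+5D/6$, and Eq. (11) gives Eq. (3) with $\eta=5/6$.

The function $K$ cannot be lowered. The GM vacuum saturates Eq. (10), and Eq. (11) is saturated when $u$ bisects $a$ and $b$. To realize this $u$, add to the GM potential the terms

$$\sum_{k,l}\lambda_{kl}\,\big(I_k-\langle I_k\rangle\big)\big(I_l-\langle I_l\rangle\big).$$

Here $I_k$ are the squared norms of the three $SU(2)$ multiplets, or of the two $(j,j)$ multiplets in the custodial case. These terms keep the vacuum stationary. They change only the mass matrix of the radial fields, by an arbitrary symmetric matrix. Both $a$ and $b$ lie in that subspace, so the required $u$ can be made an eigenvector.

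For small $D$ the bound is $1+3D/8$ in general and $1+D/3$ in the custodial case. The corresponding bounds on $\kappa_W^2$ are $1+D$ and $1+5D/6$.

Assumption 2 can be partly relaxed. Suppose there are several doublets and each fermion type couples to only one of them. Suppose also that every doublet with a vacuum expectation value gives mass to some fermion, as in the type-II model. The argument above then bounds $|\kappa_W||Pu|/c$, with $P$ projecting onto all doublets. Choosing one fermion $f_k$ for each such doublet gives $|Pu|^2\ge\sum_kx_k^2|\kappa_{f_k}|^2$, where $\sum_kx_k^2=c^2$. Hence Eq. (3) holds for the smallest of the $|\kappa_{f_k}|$.

It remains to limit $D$ when the doubly charged scalars are too heavy to be seen. Let $\mathcal M^2\ge0$ be the scalar mass matrix and $V_4$ the quartic part of the potential. We examine $V$ along a straight line, a device similar to those of Ref. [20].

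Take the line from $\langle\phi\rangle$ to the equivalent vacuum $e^{\theta t}\langle\phi\rangle$, where $t$ is a real generator, and call their difference $\Delta$. On this line $V$ is a polynomial of degree at most four. It is stationary at both ends and takes the same value there. Therefore

$$V(\langle\phi\rangle+\tau\Delta)=V(\langle\phi\rangle)+V_4(\Delta)\,\tau^2(1-\tau)^2 ,$$

and the $\tau^2$ terms give $\Delta^T\mathcal M^2\Delta=2V_4(\Delta)$. Goldstone's theorem states that $\mathcal M^2t\langle\phi\rangle=0$. At order $\theta^4$ we thus find

$$V_4(t\langle\phi\rangle)=\tfrac18\,(t^2\langle\phi\rangle)^T\mathcal M^2\,(t^2\langle\phi\rangle). \tag{12}$$

The choice $t=i\sqrt2\,(\pi^+T^++\pi^-T^-)/v$ makes $\pi^\pm$ the canonically normalized charged Goldstone fields. Using Eq. (5), Eq. (12) becomes $V_4=\lambda(\pi^+\pi^-)^2$ with

$$\lambda=\frac1{2v^2}\Big[\sum_i(\kappa_W^i)^2m_i^2+\frac12\sum_r|g_r|^2M_r^2\Big], \tag{13}$$

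where $i$ runs over the neutral scalars.

At high energy, with gauge couplings neglected as usual [21], the $\pi^+\pi^-$ channel has $a_0=-4\lambda/16\pi$. In a custodial theory the singlet combination of the three Goldstone bosons has $a_0=-5\lambda/16\pi$.

In the custodial case each $g_r$ also comes with a degenerate neutral member of the same five-plet. By the Wigner–Eckart theorem its $(\kappa_W^i)^2$ is a fixed fraction of $|g_r|^2$. The fraction is $1/6$, because $|\mathcal Wx|^2-|Cx|^2=D/6$. Dropping the other non-negative terms in Eq. (13), assumption 3 gives

$$\sum_r|g_r|^2M_r^2\le\begin{cases}8\pi v^2=1.524\ {\rm TeV}^2&\text{in general},\\[2pt]\frac{24}5\pi v^2=0.914\ {\rm TeV}^2&\text{custodial}.\end{cases} \tag{14}$$

For a single five-plet, the second line reproduces the bound of Ref. [16].

## III. Bounding the Higgs width using LHC $WW$ data

Equations (1) and (3) imply

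$$\Gamma_H\le\frac{K(D)^2}{\mu}\,\Gamma_H^{\rm SM} \tag{15}$$

for any rate $\mu$ proportional to $\kappa_f^2\kappa_W^2$. We need an upper limit on $D$ and a lower limit on $\mu$. We take each at 97.5% confidence, so that both hold together with at least 95% confidence. Our limits are estimates from published numbers, not a fit to the experimental likelihoods.

For the doubly charged scalars that couple to $WW$ we consider three types of spectrum.

- **Heavy.** All lie above 1.5 TeV. Their number and decays are arbitrary.
- **Single.** There is one, with mass between 200 GeV and 1.5 TeV. Its branching ratio $B$ to vector-boson pairs is at least 80%. In the custodial case the same holds for its singly charged partner.
- **Mixed.** One such state is accompanied by any number of heavy ones.

For a heavy spectrum, Eq. (14) gives

$$D\le0.406\ \ \text{(custodial)},\qquad D\le0.677\ \ \text{(general)}. \tag{16}$$

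Lighter states are constrained by the searches in vector-boson fusion. These are quoted in terms of the GM parameter $\sin\theta_H$, with $|g_r|^2=2\sin^2\theta_H$. The production rate depends only on $g_r$ and the mass, so the limits carry over to other multiplets [16].

Between 200 GeV and 1.5 TeV, the ATLAS combination of the $W^\pm W^\pm$ and $WZ$ channels excludes $\sin\theta_H$ above 0.10–0.36 at 95% confidence [22]. It applies in the custodial case. The same-sign channel alone gives 0.11–0.41 [23], which we use in the general case. We adopt the weakest value in each range and, like the experiments, regard all larger couplings as excluded.

To pass to 97.5% confidence we multiply the limit on the signal by 1.25. This suffices for a Gaussian or Poisson count, where $-\ln{\rm CL}_s$ is convex in the signal and vanishes at zero, because $\ln40/\ln20=1.23$. With $B\ge0.8$ we obtain

$$|g_r|^2<0.405\ \ \text{(custodial)},\qquad|g_r|^2<0.525\ \ \text{(general)}. \tag{17}$$

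Equation (16) therefore covers the single spectrum as well. For a mixed spectrum we add Eqs. (16) and (17), applying the search limit to the light state on its own.

For $\mu$ we first use $gg\to H\to WW$. This rate is proportional to $\kappa_f^2\kappa_W^2$ if only SM quarks run in the loop and $H$ couples to them as a scalar. ATLAS measures $12.4^{+1.3}_{-1.2}$ pb against a prediction of $10.4\pm0.6$ pb [24], so $\mu=1.19\pm0.12$ before the theory error. CMS finds $\mu=0.92\pm0.11$ [25].

The weighted mean is $1.04\pm0.08$. We add a common 6% theory error, although the CMS number already includes one, and obtain $1.04\pm0.10$. In the Gaussian approximation this gives $\mu>0.84$.

For a heavy or single spectrum, Eq. (15) then yields at 95% confidence

$$\Gamma_H<6.4\ {\rm MeV}=1.6\,\Gamma_H^{\rm SM}\qquad\text{(custodial)}, \tag{18}$$

$$\Gamma_H<8.2\ {\rm MeV}=2.0\,\Gamma_H^{\rm SM}\qquad\text{(general)}. \tag{19}$$

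The conditions on the gluon loop and on the scalar nature of the coupling can be dropped by using $WH$ production with $H\to b\bar b$. The measurements $0.95\pm0.20$ [26] and $1.31\pm0.35$ [27] average to $1.04\pm0.17$, so $\mu>0.70$. Table II collects the results.

| Spectrum | Symmetry | $D_{\max}$ | $(1+\eta D)^2$ | $K^2$ | Limit from $gg\to H\to WW$ | Limit from $WH,\ H\to b\bar b$ |
|---|---|---|---|---|---|---|
| heavy or single | custodial | 0.406 | 1.79 | 1.32 | 6.4 MeV | 7.7 MeV |
| heavy or single | general | 0.677 | 2.81 | 1.68 | 8.2 MeV | 9.8 MeV |
| mixed | custodial | 0.811 | 2.81 | 1.79 | 8.8 MeV | 10.5 MeV |
| mixed | general | 1.202 | 4.85 | 2.81 | 13.7 MeV | 16.4 MeV |

*Table II. Upper limits on $\Gamma_H$ at 95% confidence. The fourth column is the bound on $\kappa_W^4$ from the known sum rule. The fifth is our bound on $\kappa_f^2\kappa_W^2$.*

Both Eq. (18) and Eq. (19) lie below the 9.9 MeV of the best off-shell $WW$ analysis [5]. Equation (18) also lies below the 7.3 MeV obtained from $ZZ$ [6]. We make no numerical comparison with the newest combinations [7], which also rely on a model of the off-shell amplitude.

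The gain does not come from newer data alone. With the same $D$, the bound on $\kappa_W$ used in Refs. [9, 16] would give 8.7 and 13.7 MeV in place of Eqs. (18) and (19). This comparison generously supposes that a rate proportional to $\kappa_W^4$ is known as precisely as gluon fusion.

Little could be gained in the coupling factor by choosing other on-shell rates. In the GM vacuum, imposing $u\cdot a=u\cdot b=\kappa$ on a unit vector in the plane of $a$ and $b$ gives

$$\kappa^2=\frac{|a|^2|b|^2-1}{|a|^2+|b|^2-2}=\frac{16}{16-5D}.$$

At $D=0.406$ this exactly universal enhancement is 1.145, while $K=1.148$.

The limits do depend on the unitarity criterion. Relaxing it to $|a_0|\le1$ turns Eq. (18) into 8.8 MeV. Conversely, excluding $\sin\theta_H>0.27$ for masses up to 2 TeV would give $D\le0.23$ and a custodial limit of 5.7 MeV.

## IV. Conclusions

A large Higgs width can be hidden from on-shell data only if the couplings to fermions and to $W$ bosons both grow. In a renormalizable theory with one doublet, the doubly charged scalars control both. They bound $\kappa_W$ through the familiar sum rule, and they bound $\kappa_f$ through Eq. (10). The combination is the sharp inequality (3), which holds for any additional multiplets.

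With existing $H\to WW$ and vector-boson scattering data we find $\Gamma_H<6.4$ MeV in custodial theories and $\Gamma_H<8.2$ MeV without that symmetry. No relation between on- and off-shell amplitudes is used. The masses and decays of additional neutral scalars are unrestricted, so the cancellation of Ref. [9] has no effect. The limits from $WH$ production are also insensitive to the coloured scalars of Refs. [8, 10].

These are conditional, tree-level results, and they do not replace the experimental limits outside the class considered. The numerical limits do not cover:

- doubly charged scalars below 200 GeV;
- several such scalars below 1.5 TeV, or one with mostly hidden decays;
- extra doublets, extra electroweak gauge bosons or fermion mixing.

Loop corrections may also matter when Eq. (14) is nearly saturated. The heavy-state bound sets our headline numbers, so extending the same-sign $WW$ searches beyond 1.5 TeV would directly tighten the limit on the Higgs width.

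## References

[1] D. de Florian et al., arXiv:1610.07922.

[2] N. Kauer and G. Passarino, arXiv:1206.4803; F. Caola and K. Melnikov, arXiv:1307.4935.

[3] J. M. Campbell, R. K. Ellis and C. Williams, arXiv:1312.1628.

[4] ATLAS Collaboration, arXiv:2504.07710.

[5] CMS Collaboration, arXiv:2601.05168.

[6] CMS Collaboration, arXiv:2409.13663.

[7] ATLAS Collaboration, arXiv:2608.07332; CMS Collaboration, arXiv:2607.23352.

[8] C. Englert and M. Spannowsky, arXiv:1405.0285.

[9] H. E. Logan, arXiv:1412.7577.

[10] P. Stylianou and G. Weiglein, arXiv:2603.05020.

[11] CMS Collaboration, arXiv:2609.01385.

[12] B. A. Dobrescu and J. D. Lykken, arXiv:1210.3342.

[13] Y. Fischer et al., arXiv:2607.09861.

[14] J. F. Gunion, H. E. Haber and J. Wudka, Phys. Rev. D 43, 904 (1991); B. Grinstein, C. W. Murphy, D. Pirtskhalava and P. Uttayarat, arXiv:1401.0070.

[15] C.-W. Chiang, S. Kanemura and K. Yagyu, arXiv:1407.5053.

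[16] H. E. Logan and V. Rentala, arXiv:1502.01275.

[17] H. Georgi and M. Machacek, Nucl. Phys. B 262, 463 (1985); M. S. Chanowitz and M. Golden, Phys. Lett. B 165, 105 (1985).

[18] K. Hartling, K. Kumar and H. E. Logan, arXiv:1410.5538.

[19] I. Low, R. Rattazzi and A. Vichi, arXiv:0907.5413.

[20] P. Langacker and H. A. Weldon, Phys. Rev. Lett. 52, 1377 (1984); D. Comelli and J. R. Espinosa, Phys. Lett. B 388, 793 (1996).

[21] B. W. Lee, C. Quigg and H. B. Thacker, Phys. Rev. D 16, 1519 (1977).

[22] ATLAS Collaboration, arXiv:2407.10798.

[23] ATLAS Collaboration, arXiv:2312.00420.

[24] ATLAS Collaboration, arXiv:2504.07686; SM prediction as quoted in arXiv:2207.00338.

[25] CMS Collaboration, arXiv:2206.09466.

[26] ATLAS Collaboration, arXiv:2410.19611.

[27] CMS Collaboration, arXiv:2312.07562.
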